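# A short proof of the central limit theorem for Titman's non-Markov transition probability estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobler and Titman proved a central limit theorem, in the supremum norm, for Titman's estimator of transition probabilities in a censored non-Markov multi-state model. We give a short elementary proof under a weaker hypothesis. The estimator is a weighted average whose weights have mean exactly one. Its error is therefore exactly bilinear in one monotone function and one empirical process. This identity yields the limit theorem, all covariance functions and the bootstrap theorem. The proof needs no functional delta method, martingale theory or Donsker theorem, and no prior asymptotics for the Kaplan–Meier or Aalen–Johansen estimators.

## 1. The theorem

Let $X$ be a càdlàg process on $[s,\tau]$ with finitely many states, not necessarily Markov. Let $C$ be a censoring time independent of $X$. Fix sets of states $\mathcal I$ and $\mathcal J$.

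Let $T\le\infty$ be the first time $X$ is in a state from which it is sure to remain in $\mathcal J$, or sure to remain outside $\mathcal J$. As in the decomposition used by Dobler and Titman [DT], we take $T>s$ whenever $X(s)\in\mathcal I$ (see Remark 3). Put
$$
S(t)=1\{X(s)\in\mathcal I,\ T>t\},\qquad c(t)=1\{C>t\},
$$
$$
Y=Sc,\qquad N(t)=S(s)\,1\{T\le t\wedge C\}.
$$
Thus $Y$ is the at-risk indicator and $N$ records an observed absorption. The three indicators
$$
\xi_{\mathcal J}(t)=1\{X(t)\in\mathcal J\},\qquad \xi_0(t)=1\{T>t\},\qquad \xi_1=(1-\xi_0)\xi_{\mathcal J}
$$
are constant from time $T$ on.

Write $E_u$ and $\operatorname{cov}_u$ for expectation and covariance given $S(u)=1$, and define
$$
P=E_s\xi_{\mathcal J},\qquad F_0=E_s\xi_0,\qquad F_1=E_s\xi_1,\qquad p(t)=E_t\xi_{\mathcal J}(t).
$$
Then $P(t)=\Pr(X(t)\in\mathcal J\mid X(s)\in\mathcal I)=F_1(t)+F_0(t)p(t)$. In the notation of [DT], $P=P_{\mathcal{IJ}}(s,\cdot)$ and $p=p_{\mathcal J|\mathcal I}$. As there, we assume that $q=ES(s)$, $F_0(\tau)$ and $\Pr(C>\tau)$ are positive. Equivalently, $EY(\tau)>0$.

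A bar denotes the average over $n$ independent copies of $(X,C)$. Titman's estimator [Ti] is $\hat P=\hat F_1+\hat F_0\hat p$, where
$$
\hat F_0(t)=\prod_{s<u\le t}\Big(1-\frac{\Delta\bar N(u)}{\bar Y(u-)}\Big),\qquad
\hat F_1(t)=\int_{(s,t]}\frac{\hat F_0(u-)}{\bar Y(u-)}\,d\,\overline{N\xi_{\mathcal J}}(u),\qquad
\hat p=\frac{\overline{Y\xi_{\mathcal J}}}{\bar Y}.
$$
We work on the event $\bar Y(\tau)>0$, whose probability tends to one. Our only further hypothesis is:

> **(H)** The expected number of jumps of $\xi_{\mathcal J}$ in $(s,\tau]$ is finite.

**The hypotheses of [DT] imply (H).** They impose four conditions on one-step and two-step hazards. The first alone gives a constant $K$ such that
$$
\Pr(X(t)\notin\mathcal J,\ X(t+\delta)\in\mathcal J)\le K\delta
$$
for all small $\delta$ and $s<t\le\tau-\delta$. Hence the number of entries into $\mathcal J$ seen along the grid $s+i(\tau-s)/l$, $1\le i\le l$, has mean at most $K(\tau-s)$ for large $l$. The paths are right-continuous step functions, so this number converges to the true number of entries as $l\to\infty$. Entries and exits alternate, so Fatou's lemma gives (H).

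Let $D$ be the space of càdlàg functions on $[s,\tau]$ with the supremum norm $\|\cdot\|$. Weak convergence, written $\Rightarrow$, is understood as in [vdV, Ch. 18].

**Theorem 1.** *Under (H),*
$$
\sqrt n\,(\hat P-P,\ \hat F_0-F_0,\ \hat F_1-F_1,\ \hat p-p)\Rightarrow(U,L_0,L_1,G)\quad\text{in }D^4,
$$
*where the limit is tight, centred and Gaussian. Let $\Sigma_{ab}$, $a,b\in\{0,1,G\}$, be the covariance functions of $(L_0,L_1,G)$. Then $U$ has covariance*
$$
\begin{aligned}
\Gamma(r,t)={}&p(r)p(t)\Sigma_{00}(r,t)+\Sigma_{11}(r,t)+F_0(r)F_0(t)\Sigma_{GG}(r,t)\\
&+p(r)\Sigma_{01}(r,t)+p(t)\Sigma_{10}(r,t)\\
&+p(r\vee t)F_0(r\wedge t)\Sigma_{0G}(r\vee t,r\wedge t)+F_0(r\wedge t)\Sigma_{1G}(r\vee t,r\wedge t).
\end{aligned}\tag{1}
$$
*All these covariances are given explicitly by (11) and (12) below.*

This contains Theorem 1 and Lemma 1 of [DT]. Their bootstrap theorem is proved under (H) in Section 4.

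## 2. Previous work and what is new

The only proof I know for this estimator is that of [DT]; all comparisons refer to its arXiv version. That proof imports the limit theory of the Kaplan–Meier and Aalen–Johansen estimators, and stretches the time axis to remove atoms of $C$. It verifies Billingsley's two-increment tightness criterion by bounding nine mixed fourth moments, and then applies the functional delta method. The cross-covariances come from composed Hadamard derivatives and several pages of cancellation.

One could shorten the tightness argument by quoting a theorem that contains it, such as those of Hahn [Ha] or Ossiander [Os], and then use differentiability of the product integral [GJ]. Empirical-process arguments of this kind are used for related Aalen–Johansen estimators in [Gl, Ba, BF]. That route moves the work into citations and still leaves the covariances to be computed.

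The contributions of this paper are the following.

1. **One exact identity replaces the delta method.** Identity (9) treats $\hat P$, $\hat F_0$, $\hat F_1$ and their bootstrap versions together. Ties and atoms need no separate argument.
2. **One second-moment calculation replaces the covariance appendix.** It gives $\Gamma$ as a single integral and corrects a formula in that appendix (Remark 1).
3. **Tightness is proved directly from (H).** The four hazard conditions are not needed, and transition times need not be continuously distributed.

The underlying ideas have classical sources. The weighted-average form of the Kaplan–Meier estimator goes back to Efron [Ef] and Satten and Datta [SD]. The centring in (8), and the resulting form of the variance, are familiar from inverse probability weighting [RR, ZT]. Mao [Ma] recently gave a related exact identity, with a fixed-time expansion, for a different estimator, the multi-state Aalen–Johansen estimator. Step 1 is fourth-moment chaining in the manner of [Bi, §22], and Step 3 uses the usual step-function approximation, as in [Gi].

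## 3. Proof of Theorem 1

Apart from the finite-dimensional central limit theorem, Slutsky's lemma and the continuous mapping theorem, the only weak-convergence result we use is the basic criterion [vdV, Thm 18.14]:

> A sequence of processes with bounded paths converges weakly in the supremum norm to a tight limit if two conditions hold. First, its finite-dimensional distributions converge. Second, for each $\varepsilon>0$ there is a finite partition of the index set such that, for large $n$, the largest oscillation within a cell exceeds $\varepsilon$ with outer probability at most $\varepsilon$.

Since $D$ is closed under uniform limits, the limits below lie in $D$.

**Conventions.** Write $\mathbb G_nf=\sqrt n(\bar f-Ef)$ and $f_-(u)=f(u-)$. All functions are set to zero at $s-$, and $\int^t$ means $\int_{[s,t]}$. Thus $df$ has mass $f(s)$ at $s$, and the variation norm $\|f\|_V=\int^\tau|df|$ dominates $\|f\|$. For vectors, norms are maxima over coordinates. The letter $K$ denotes constants that do not depend on $n$ or $k$.

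Integration by parts, $f(t)g(t)=\int^tf\,dg+\int^tg_-\,df$, gives
$$
\Big|\int^tf\,dg\Big|,\ \Big|\int^tf_-\,dg\Big|\ \le\ 2\min\big(\|f\|\,\|g\|_V,\ \|f\|_V\|g\|\big).\tag{2}
$$

Call a càdlàg process $\eta$ *regular* if it is bounded by a constant and $E\|\eta\|_V<\infty$. Sums and products of regular processes are regular. The processes $Y,N,\xi_0,\xi_1$ are monotone indicators, hence regular, and $\xi_{\mathcal J}$ is regular by (H).

### Step 1. Averages of regular processes

**Lemma.** *Let $\eta$ be a regular $\mathbb R^d$-valued process and let $Z_n=\mathbb G_n\eta$. For each $k\ge0$ there is a partition of $[s,\tau]$ into at most $2^k$ left-closed intervals such that*
$$
E\|Z_n-Z_n\circ\pi_k\|\le K2^{-k/4}\qquad(n\ge2^k),\tag{3}
$$
*where $\pi_kt$ is the left endpoint of the interval containing $t$. Consequently, $Z_n$ converges weakly in $D^d$ to a tight centred Gaussian process with the covariance of $\eta$.*

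*Proof.* Let $V(t)$ be the sum of the variations of the coordinates of $\eta$ on $[s,t]$, and let $\mu=EV$. Rescale so that $\|\eta\|\le1/2$ and $\mu(\tau)<1$.

The *cells of level $j$* are the nonempty level sets of $\lfloor2^j\mu\rfloor$. There are at most $2^j$ of them, and each level refines the previous one. They are left-closed intervals, possibly single points, because $\mu$ is nondecreasing and right-continuous.

We now treat one coordinate at a time. The oscillation $\omega_Q$ of $\eta$ on a cell $Q$ of level $j$ satisfies $\omega_Q\le1$ and, by monotone convergence,
$$
E\omega_Q\le\sup_Q\mu-\min_Q\mu\le2^{-j}.
$$

If $|f|\le1$ and $E|f|\le a$, then
$$
E(\mathbb G_nf)^4\le3(\operatorname{var}f)^2+\frac{E(f-Ef)^4}{n}\le3a^2+\frac{4a}{n}.\tag{4}
$$
So if $2^j\le n$, any collection of at most $2^{j+1}$ such variables with $a=2^{-j}$ satisfies
$$
E\max_f|\mathbb G_nf|\le(2^{j+1}\cdot7\cdot4^{-j})^{1/4}\le2\cdot2^{-j/4}.
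$$

Choose $l$ with $2^l\le n<2^{l+1}$ and write
$$
\eta(t)-\eta(\pi_kt)=\sum_{j=k}^{l-1}\big[\eta(\pi_{j+1}t)-\eta(\pi_jt)\big]+\big[\eta(t)-\eta(\pi_lt)\big].
$$
As $t$ varies, the $j$th summand ranges over at most $2^{j+1}$ variables, each dominated by the oscillation on a cell of level $j$. The last bracket is dominated by $\omega_Q$, where $Q$ is the cell of level $l$ containing $t$. Its image under $\mathbb G_n$ therefore has absolute value at most
$$
\sqrt n\,(\bar\omega_Q+E\omega_Q)=\mathbb G_n\omega_Q+2\sqrt n\,E\omega_Q .
$$
Applying the maximal bound at each level gives
$$
E\|Z_n-Z_n\circ\pi_k\|\le\sum_{j=k}^{l}2\cdot2^{-j/4}+2\sqrt n\,2^{-l}\le K2^{-k/4}.
$$
Markov's inequality and the finite-dimensional central limit theorem now verify the criterion. ∎

### Step 2. An exact formula for the error

Let $(\xi,\theta,\hat\theta)$ be any one of $(\xi_{\mathcal J},P,\hat P)$, $(\xi_0,F_0,\hat F_0)$ and $(\xi_1,F_1,\hat F_1)$.

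For càdlàg functions $v,a,b$ of bounded variation, put
$$
H(v;a,b)(t)=v(t)a(t)+\int^tv_-\,db .
$$
Give each subject the weight
$$
W^v(t)=H(v;Y,N)(t)=\int^tS\,d(vc).\tag{5}
$$
The two expressions agree: both equal $S(s)v(t)c(t)$ for $t<T$, and $S(s)v(T-)1\{C\ge T\}$ for $t\ge T$. Since $\xi$ is constant from $T$ on, we also have $\xi W^v=H(v;Y\xi,N\xi)$.

The relevant choices of $v$ are
$$
\hat w=\frac{\hat F_0}{\bar Y}\qquad\text{and}\qquad w(t)=\frac{F_0(t)}{EY(t)}=\frac1{q\Pr(C>t)}.
$$
By definition, $\hat F_0(s)=1$ and $\Delta\hat F_0=-\hat w_-\Delta\bar N$ on $(s,\tau]$. Hence $\hat F_0(t)+\int^t\hat w_-\,d\bar N=1$. Together with the definitions of $\hat F_1$ and $\hat p$, this gives
$$
\overline{W^{\hat w}}\equiv1,\qquad\overline{\xi W^{\hat w}}=\hat\theta.\tag{6}
$$
Moreover, $\hat F_0=\hat w_-(\bar Y_--\Delta\bar N)\ge\hat w_-\bar Y$ on $(s,\tau]$. So the step function $\hat w$ is nondecreasing, and $\|\hat w\|_V=\hat w(\tau)\le1/\bar Y(\tau)$.

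Next we centre $\xi$. Let $\alpha(u)=E_s[\xi(T);\,T\le u]$, which is either $F_1(u)$ or $0$, and put
$$
m(u,t)=\frac{\theta(t)-\alpha(u)}{F_0(u)}.\tag{7}
$$
Splitting $\theta(t)$ according to whether $T\le u$ shows that $m(u,t)=E_u\xi(t)$ for $u\le t$. Since $\alpha$ and $1/F_0$ are bounded and monotone, $\sup_t\|m(\cdot,t)\|_V<\infty$.

With $e(u,t)=S(u)[\xi(t)-m(u,t)]$, define
$$
\psi^v(t)=\xi(t)W^v(t)-\int^tm(\cdot,t)\,dW^v=\int^te(\cdot,t)\,d(vc).\tag{8}
$$
Each of these two forms gives one fact.

* By (6), the sample mean of $dW^{\hat w}$ is a unit mass at $s$. Since $m(s,t)=\theta(t)$, the first form gives $\overline{\psi^{\hat w}}=\hat\theta-\theta$.
* For $u\le t$, the variable $e(u,t)$ has mean zero and depends only on $X$. Conditioning on $C$ in the second form gives $E\psi^v=0$ for every deterministic $v$.

Now $\psi^v=B(v,\eta)$, where $\eta=(Y,N,Y\xi,N\xi)$ is regular and $B$ is the deterministic bilinear map
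$$
B(v,z)(t)=H(v;z_3,z_4)(t)-\int^tm(\cdot,t)\,dH(v;z_1,z_2).
$$
The first fact says that $B(\hat w,\bar\eta)=\hat\theta-\theta$. By Fubini's theorem, the second says that $B(v,E\eta)=0$ for every $v$, and so also for each realisation of $\hat w$. Subtracting gives
$$
\boxed{\ \sqrt n\,(\hat\theta-\theta)=B(\hat w,Z_n),\qquad Z_n=\mathbb G_n\eta.\ }\tag{9}
$$

### Step 3. Replacing $\hat w$ by $w$

Apply (2) first to $H$ and then to the integral of $m$. This gives
$$
\|B(v,z)\|\le K\min\big(\|v\|\,\|z\|_V,\ \|v\|_V\|z\|\big).
$$
By the Lemma, $\|Z_n\|=O_p(1)$. In particular, $\|\bar Y-EY\|=O_p(n^{-1/2})$ and $\|\hat w\|_V=O_p(1)$. Identity (9) with $\xi=\xi_0$ then gives $\|\hat F_0-F_0\|=O_p(n^{-1/2})$. Hence $\|\hat w-w\|=O_p(n^{-1/2})$.

Split $Z_n$ into the step function $Z_n\circ\pi_k$, whose variation norm is at most $2^{k+1}\|Z_n\|$, and the rest. Taking $k=\lfloor\frac25\log_2n\rfloor$ and using (3),
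$$
\begin{aligned}
\|B(\hat w-w,Z_n)\|&\le K2^{k+1}\|\hat w-w\|\,\|Z_n\|+K\|\hat w-w\|_V\,\|Z_n-Z_n\circ\pi_k\|\\
&=O_p(2^kn^{-1/2}+2^{-k/4})=O_p(n^{-1/10}).
\end{aligned}
$$
Write $\psi_\xi=\psi^w$, so that $B(w,Z_n)=\mathbb G_n\psi_\xi$. We have proved
$$
\big\|\sqrt n\,(\hat\theta-\theta)-\mathbb G_n\psi_\xi\big\|=O_p(n^{-1/10}).\tag{10}
$$

By (7) and (8),
$$
\psi_\xi(t)=\xi(t)W^w(t)-\theta(t)\int^t\frac{dW^w}{F_0}+\int^t\frac{\alpha\,dW^w}{F_0}.
$$
This process is regular, because $\xi$ is regular, $\|W^w\|_V\le2w(\tau)$ and $\|\theta\|_V\le E_s\|\xi\|_V<\infty$. Apply the Lemma to $(\psi_{\xi_{\mathcal J}},\psi_{\xi_0},\psi_{\xi_1})$. By (10), the first three coordinates in Theorem 1 converge jointly to a tight centred Gaussian limit $(U,L_0,L_1)$.

For the fourth coordinate, note that
$$
\hat F_0\,(\hat p-p)=(\hat P-P)-(\hat F_1-F_1)-p\,(\hat F_0-F_0).
$$
Slutsky's lemma gives joint convergence of all four, with $G=(U-L_1-pL_0)/F_0$.

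### Step 4. The covariances

The formula for $w$ gives
$$
E[(wc)(u)\,(wc)(u')]=w(u\wedge u')/q .
$$
So the mean of the signed measure $d(wc)\otimes d(wc)$ is $q^{-1}dw$ placed on the diagonal, since the two agree on all rectangles $[s,u]\times[s,u']$. Now use the second form of (8), the independence of $X$ and $C$, and $ES(u)=qF_0(u)$. For $\xi,\zeta\in\{\xi_{\mathcal J},\xi_0,\xi_1\}$, Fubini's theorem gives
$$
E[\psi_\xi(r)\psi_\zeta(t)]=\int_{[s,\,r\wedge t]}F_0(u)\operatorname{cov}_u\big(\xi(r),\zeta(t)\big)\,dw(u),\tag{11}
$$
where $dw$ includes the mass $w(s)$ at $s$. These are all the covariances of $(U,L_0,L_1)$. In particular, $\xi=\zeta=\xi_{\mathcal J}$ gives $\Gamma$.

By bilinearity, covariances involving $F_0G=U-L_1-pL_0$ are obtained by inserting
$$
\rho=\xi_{\mathcal J}-\xi_1-p\,\xi_0=\xi_0\,(\xi_{\mathcal J}-p)
$$
in the right side of (11). The variable $\rho(t)$ vanishes unless $T>t$, and $E_t\rho(t)=0$. So for $u\le t$ we have $E_u\rho(t)=0$, and
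$$
F_0(u)\operatorname{cov}_u(f,\rho(t))=E_s[f\rho(t)]
$$
for every bounded variable $f$. The integrand in (11) is then constant in $u$. For $j=0,1$ this yields
$$
\Sigma_{jG}(r,t)=\frac{w(r\wedge t)\,E_s[\xi_j(r)\rho(t)]}{F_0(t)},\qquad
\Sigma_{GG}(r,t)=\frac{w(r\wedge t)\,E_s[\rho(r)\rho(t)]}{F_0(r)F_0(t)}.\tag{12}
$$

If $r\le t$, then $\xi_j(r)$ is constant on $\{T>t\}$, so $\Sigma_{jG}(r,t)=0$. Expanding the covariance of $U=pL_0+L_1+F_0G$ and dropping these zero terms gives (1). This proves Theorem 1. ∎

## 4. The bootstrap

Draw $n$ subjects with replacement from the sample, and mark quantities computed from this resample with a star. Let $\tilde E$ denote expectation over the resampling alone.

**Theorem 2.** *Under (H), $U_n^*=\sqrt n(P^*-\hat P)$ converges weakly to $U$ given the data, in probability. That is,*
$$
\sup_h|\tilde Eh(U_n^*)-Eh(U)|\to0
$$
*in outer probability, where $h$ ranges over the 1-Lipschitz maps $D\to[0,1]$.*

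*Proof.* Put $\mathbb G_n^*f=\sqrt n(\bar f^{\,*}-\bar f)$. We first check that (3) holds for $\mathbb G_n^*$ under the joint law of the sample and the resample.

Apply (4) conditionally on the sample, with $\overline{|f|}$ in place of $a$. Since $E(\overline{|f|})^2\le a^2+a/n$, we get $E(\mathbb G_n^*f)^4\le3a^2+7a/n$. The last bracket in the chaining now contributes at most
$$
\sqrt n\,(\bar\omega_Q^{\,*}+\bar\omega_Q)=\mathbb G_n^*\omega_Q+2\,\mathbb G_n\omega_Q+2\sqrt n\,E\omega_Q .
$$
So the same summation proves (3) for $\mathbb G_n^*$, with a larger constant. Taking $k=0$ also gives $\|\mathbb G_n^*\eta\|=O_p(1)$.

Identity (9) and the bound on $\|\hat w\|_V$ hold for every sample with someone at risk at $\tau$, ties included. The resample has this property with probability tending to one, and then
$$
\sqrt n\,(\theta^*-\theta)=B(w^*,\ \mathbb G_n\eta+\mathbb G_n^*\eta).
$$
The proof of (10) used only (3) and $\|Z_n\|=O_p(1)$ as probabilistic input. It therefore applies with $\mathbb G_n\eta+\mathbb G_n^*\eta$ in place of $Z_n$. Subtracting the expansion (10) from the resulting one gives
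$$
\|U_n^*-\mathbb G_n^*\psi_{\xi_{\mathcal J}}\|=o_p(1).
$$

Let $\pi_k$ be the maps that the Lemma provides for $\psi_{\xi_{\mathcal J}}$, and put $A_{n,k}=(\mathbb G_n^*\psi_{\xi_{\mathcal J}})\circ\pi_k$. The supremum in the theorem is at most
$$
\tilde E\big[1\wedge\|U_n^*-A_{n,k}\|\big]+\sup_h\big|\tilde Eh(A_{n,k})-Eh(U\circ\pi_k)\big|+E\big[1\wedge\|U-U\circ\pi_k\|\big].
$$
Fix $k$. The first term has mean at most $K2^{-k/4}+o(1)$. The second concerns finite-dimensional vectors. It tends to zero almost surely by Lindeberg's theorem, because the summands are bounded and their sample covariances converge. The third is at most $K2^{-k/4}$, by passing to the weak limit in (3). Letting $k\to\infty$ finishes the proof. ∎

## 5. Remarks

**1. A correction.** The appendix of [DT] lists
$$
\Sigma_{01}(r,t)=-F_0(r)\int_s^{r\wedge t}\frac{dF_1}{EY}.
$$
This should be replaced by (11). To see the discrepancy, take $q=1$, no censoring, and $F_1=1-F_0$ continuous. At $r=t$ the listed formula gives $F_0\log F_0$. But $\hat F_1=1-\hat F_0$ is then a binomial proportion, so the covariance is $-F_0(1-F_0)$, as (11) gives. The statement of their Theorem 1 is unaffected, because it defines the $\Sigma_{ab}$ as the covariances of the limit.

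**2. Hypothesis (H) cannot simply be dropped.** On $[0,1]$, let $X(t)=\lfloor2^Mt\rfloor\bmod2$, where $M$ is a positive integer with $\Pr(M>k)=(k+1)^{-1/4}$. Take $\mathcal I=\{0\}$ and $\mathcal J=\{1\}$, with no censoring or absorption.

Let $t$ have binary digit 1 exactly in the sampled positions $M_1,\dots,M_n$. Then $\hat P(t)=1$. Since $\Pr(M=k)$ decreases in $k$, we have $P(t)\le\Pr(M\le n)$. Hence $\sqrt n\|\hat P-P\|\ge\sqrt n\,(n+1)^{-1/4}\to\infty$.

**3. Subjects already absorbed at time $s$.** One may allow such subjects and count them as events at time $s$. Start the clock slightly earlier, in one of two dummy transient states that record whether $X(s)\in\mathcal I$. Both theorems then apply, because $T$ is allowed to have atoms.
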